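\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ga}{\alpha}
\newcommand{\gw}{\omega}
\newcommand{\gs}{\sigma}
\newcommand{\cantor}{2^\gw}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ez}{\mathbb{E}_0}
\newcommand{\Co}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Colorings which yield a Vitali set\footnote{2020 AMS subject classification 03E25, 03E35, 03E15, 05C15.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
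For locally countable Borel hypergraphs, and for a class of graphs which includes all $\gs$-algebraic graphs and all closed Noetherian graphs, I characterize the cases in which a countable coloring yields a Vitali set in ZF+DC. All other members of these classes are countably chromatic in a single model with no Vitali set. No large cardinals are used.
\end{abstract}

\section{Introduction}

A basic way to measure the amount of choice in a countable coloring of a Borel graph is to ask whether the coloring yields a Vitali set. Zapletal \cite[Question 1.1]{z:vitali} asked for which analytic hypergraphs countable chromatic number is consistent with ZF+DC and the nonexistence of a Vitali set. Sufficient conditions are known in a number of cases \cite[Chapter 11]{lz}, \cite{z:ngraphs, z:vitali}. This paper gives a necessary and sufficient condition for two broad classes of hypergraphs. The condition resembles the conclusion of Hindman's theorem.

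\begin{definition}
Let $H$ be the group of finite subsets of $\gw$ under symmetric difference $+$. It acts on $\cantor$ by flipping bits, with orbit equivalence relation $\Ez$. A \emph{block sequence} is a sequence of nonempty sets $s_i\in H$ with $\max s_i<\min s_{i+1}$. A \emph{cube} is a set $x+\langle s_i\colon i\in\gw\rangle$, where $x\in\cantor$ and $\langle s_i\colon i\in\gw\rangle$ is the subgroup generated by an infinite block sequence.

A hypergraph on a Polish space $X$ has the \emph{cube property} if for every Borel function $f\colon\cantor\to X$ there is a cube whose $f$-image contains no edge.
\end{definition}

\noindent Clearly, a graph with a perfect clique fails the cube property.

\begin{definition}
A graph on a Polish space $X$ is \emph{$\gs$-Noetherian} if there are closed symmetric relations $R_m\subset X^2$ for $m\in\gw$ such that
\begin{enumerate}
\item distinct points are adjacent if and only if they are related by some $R_m$;
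\item there is no infinite strictly decreasing sequence of finite intersections of the sections $R_m(y)=\{z\colon y\mathrel{R_m}z\}$, where $m\in\gw$ and $y\in X$.
\end{enumerate}
A hypergraph is \emph{tame} if it is a $\gs$-Noetherian graph or a locally countable Borel hypergraph.
\end{definition}

\noindent The closed Noetherian graphs of \cite{z:ngraphs} and all $\gs$-algebraic graphs on Euclidean spaces are $\gs$-Noetherian.

\begin{theorem}
\label{main}
\begin{enumerate}
\item \textnormal{(ZF)} If a Borel hypergraph fails the cube property and is countably chromatic, then there is a Vitali set.
\item Some generic extension of the universe has an inner model of ZF+DC, containing all its reals, in which there is no Vitali set and every tame hypergraph with the cube property is countably chromatic.
\end{enumerate}
\end{theorem}

\noindent The cube property is a $\Pi^1_2$ property of a Borel code, so it is absolute. Thus a tame hypergraph can be countably chromatic in the absence of a Vitali set exactly when it has the cube property. Moreover, colorings of tame hypergraphs which separately fail to yield a Vitali set also fail to yield one together.

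Every Borel graph with no infinite clique has the cube property (Theorem~\ref{clique}). This gives the first corollary.

\begin{corollary}
\label{cliquecor}
If ZF is consistent, then so is ZF+DC together with the following: there is no Vitali set, and every $\gs$-Noetherian graph and every locally countable Borel graph with no infinite clique is countably chromatic.
\end{corollary}

\noindent The closest earlier result is the main theorem of \cite{z:ngraphs}. It colors one closed Noetherian graph with no infinite clique on a $\gs$-compact space, and it uses an inaccessible cardinal. The Vitali set is excluded there by keeping the Hamming graph $\mathbb{H}_\gw$ uncountably chromatic. That route is not available here, since $\mathbb{H}_\gw$ has the cube property (Example~\ref{hamming}). The graphs covered now can also be far from closed.

\begin{corollary}
\label{oddcor}
If ZF is consistent, then so is ZF+DC together with the following: there is no Vitali set, and for every $d$ the graph on $\mathbb{R}^d$ joining points whose distance is a ratio of two odd integers is countably chromatic.
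\end{corollary}

\noindent If all rational distances are allowed, a coloring yields a Vitali set already for $d=1$. Recent work \cite{kz, z:bpi} shows that the Boolean Prime Ideal Theorem with DC does not yield a Vitali set, which takes care of graphs of finite chromatic number. The graphs of Corollary~\ref{oddcor} have infinite chromatic number for $d\geq 2$ \cite{davies}.

In the locally countable case, the other side of the dichotomy collapses to a single statement under a weak hypothesis. A \emph{ladder system} is a function assigning a cofinal $\gw$-sequence to each countable limit ordinal.

\begin{theorem}
\label{ladder}
\textnormal{(ZF+DC)} Suppose that there are a ladder system and a Vitali set. Then every countable Borel equivalence relation has a transversal, and every locally countable Borel hypergraph is countably chromatic.
\end{theorem}

\noindent The model for Theorem~\ref{main}(2) has a ladder system. So, over ZF+DC and a ladder system, the countable chromatic number of a locally countable Borel hypergraph is either equivalent to the existence of a Vitali set or consistent with its nonexistence, and the cube property tells which. Under DC, a ladder system exists unless $\gw_1$ is inaccessible in $L[r]$ for every real $r$.

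I do not settle Zapletal's question for arbitrary analytic hypergraphs, and I do not know the answer to the following.

\begin{question}
Does Theorem~\ref{ladder} hold without the ladder system?
\end{question}

Section~\ref{observations} proves Theorem~\ref{main}(1), the result on cliques, and Theorem~\ref{ladder}. Section~\ref{examples} contains examples. Section~\ref{types} passes from vertices to certain closed sets of vertices, called types. Section~\ref{control} uses the cube property to force a coloring of all types which is invariant under bit flips of a Cohen real; this is the heart of the argument. Section~\ref{balanced} introduces the $\gs$-closed coloring poset, and Section~\ref{wrapup} completes the proofs.

Several ideas are borrowed. Balanced conditions, and the plan of forcing one by an iteration of length $\gw_1$, come from \cite{lz, z:ngraphs}. Smallest closed sets over a model, and their behavior in mutually generic extensions, come from \cite{z:distance, z:ngraphs}. Forcing with amalgamation over an inner model of a Cohen extension, in place of the Solovay model, appears in \cite{bcswy, hs}.

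Edges of a hypergraph are finite sets with at least two elements, and a coloring leaves no edge monochromatic. A hypergraph is locally countable if each vertex lies in only countably many edges. The relation $\Ez$ and the Vitali equivalence relation are Borel embeddable in each other \cite{djk}, so a Vitali set exists if and only if $\Ez$ has a transversal. I work with the latter throughout. For general background see \cite{jech, kechris}.

\section{Initial observations}
\label{observations}

The results of this section use no forcing.

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Let $c$ be a countable coloring, and let $f$ map every cube onto a set containing an edge. I will define a point in any given $\Ez$-class $C$. Let $Z\subset C$ be the set where $c\circ f$ takes its least value on $C$. Then $Z$ contains no cube. For a finite block sequence $\vec s$, let $Z_{\vec s}=\{x\colon x+\langle\vec s\rangle\subset Z\}$.

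Fix $x\in Z$. There is $\vec s$ with $x\in Z_{\vec s}$ such that $x\notin Z_{\vec s^\frown s}$ for every further block $s$. Otherwise, repeatedly appending the first available block would produce a cube in $Z$. Let $n$ be above all blocks of $\vec s$. If $y\in Z_{\vec s}$ were distinct from $x$ and agreed with it below $n$, then $s=x+y$ would be a further block with $x\in Z_{\vec s^\frown s}$. So $x$ is the only point of $Z_{\vec s}$ extending $x\restriction n$.

Now take the first pair $(\vec s,u)$, in a fixed enumeration, such that exactly one point of $Z_{\vec s}$ extends the string $u$, and select that point.
\end{proof}

\noindent The next proof is modeled on the Galvin--Glazer proof of Hindman's theorem.

\begin{theorem}
\label{clique}
Every Borel graph with no infinite clique has the cube property.
\end{theorem}

\begin{proof}
Let $\Gamma$ be a Borel graph and let $f$ witness the failure of the cube property. There is an $H$-invariant comeager set $Y\subset\cantor$ on which $f$ is continuous and in which each set $\{y\colon f(y)\mathrel\Gamma f(y+s)\}$, for $s\in H$, is relatively clopen. Fix $x\in Y$. For $s,t\in H$ write $s\sim t$ if $f(x+s)\mathrel\Gamma f(x+t)$.

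Let $\cU$ be an idempotent ultrafilter on $H$ containing all the sets $\{w\neq\emptyset\colon\min w>n\}$ \cite[Chapters 2 and 4]{hindman}. ``For most $w$'' means for all $w$ in some member of $\cU$. By the choice of $Y$, for all $s,t$ it is true for most $w$ that
\begin{equation}
\label{cont}
s\sim t\iff s+w\sim t+w.
\end{equation}
For $A\subset H$ let $A'=\{s\colon s+w\in A$ for most $w\}$. Call $A$ \emph{saturated} if $A\subset A'$. Idempotence says that $A'$ is always saturated. Hence $A\cap A'$ is saturated, and it is nonempty if $A'$ is.

\begin{claim}
\label{satclaim}
If $Z$ is nonempty and saturated, there are $s\in Z$ and a nonempty saturated set $Z_1\subset Z$ with $s\sim t$ for all $t\in Z_1$.
\end{claim}

\begin{proof}
Suppose not. Then $\{t\in Z\colon s\sim t\}'$ is empty for each $s\in Z$. So for all $s,t\in Z$, most $w$ satisfy $t+w\in Z$ and $s\not\sim t+w$.

Pick $v\in Z$. Build a block sequence $(w_i)$ so that each $F_n=v+\langle w_i\colon i<n\rangle$ is a subset of $Z$ with no $\sim$-related pair. This is possible: for most $w$, the set $F_n+w$ is contained in $Z$, has no element related to an element of $F_n$, and by (\ref{cont}) has no related pair. The image of the cube $x+v+\langle w_i\colon i\in\gw\rangle$ then contains no edge, a contradiction.
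\end{proof}

\noindent Starting from $Z=H$, apply the claim repeatedly. The resulting elements $s$ are pairwise $\sim$-related, so $\Gamma$ has an infinite clique.
\end{proof}

\noindent The limit step below adapts the argument that countable hypersmooth relations are hyperfinite \cite{djk}.

\begin{proof}[Proof of Theorem~\ref{ladder}]
Let $E$ be a countable Borel equivalence relation, without loss on $\cantor$. By the Feldman--Moore theorem \cite{fm}, it is the union of the graphs of Borel involutions $\gamma_k$ for $k\in\gw$. By recursion on $\ga<\gw_1$, I define increasing equivalence relations $F_\ga\subset E$ and maps $s_\ga$ which send each $F_\ga$-class to one of its points. Start with equality and the identity map.

At a successor step, treat each $E$-class $C$ separately, and let $T=s_\ga[C]$. If $T$ is a singleton, change nothing. Otherwise take the least $k$ such that $\gamma_k$ moves some point of $T$ to another point of $T$. The two-element sets $\{t,\gamma_kt\}\subset T$ are pairwise disjoint. For each of them, merge the two $F_\ga$-classes and select the lexicographically smaller of the two points. Leave the other classes alone.

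At a limit $\ga$, let $F_\ga$ be the union of the earlier relations and let $(\ga_n)$ be the ladder at $\ga$. Let $t_0$ be the identity and $t_{n+1}=s_{\ga_n}$. Define $h(x)\in\gw^\gw$ by letting $h(x)(n)$ be the least $k$ with $\gamma_k(t_{n+1}(x))=t_n(x)$. If $x\mathrel{F_\ga}y$, then $t_n(x)=t_n(y)$ for all large $n$, so $h(x)$ and $h(y)$ differ in finitely many places. If in addition $h(x)=h(y)$, downward induction on $n$ gives $x=y$. Identifying $h(x)$ with its graph, $h$ therefore injects each $F_\ga$-class into an $\Ez$-class on $2^{\gw\times\gw}$. A transversal for $\Ez$ provides enumerations of all these classes. Let $s_\ga$ select the point whose $h$-image comes first.

On a fixed $E$-class $C$, the relations $F_\ga$ strictly increase until they reach $C\times C$. This set is countable, so they reach it at some first $\ga<\gw_1$. The point chosen by that $s_\ga$ is the representative of $C$.

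Finally, the components of a locally countable Borel hypergraph are the classes of a countable Borel equivalence relation. Color each vertex by the least $k$ such that $\gamma_k$ sends it to the representative of its class.
\end{proof}

\section{Initial examples}
\label{examples}

\begin{example}
\label{classes}
The following graphs are $\gs$-Noetherian.
\begin{enumerate}
\item Closed Noetherian graphs on arbitrary Polish spaces. Use a single relation, the union of the graph with the diagonal, and \cite[Theorem 2.2]{z:ngraphs}.
\item $\gs$-algebraic graphs on Euclidean spaces. Use the Hilbert basis theorem.
\end{enumerate}
\end{example}

\begin{example}
\label{odd}
The graph of Corollary~\ref{oddcor} is $\gs$-algebraic and has no clique of size $d+3$. Hence it has the cube property.
\end{example}

\begin{proof}
This is essentially contained in \cite{grs}. Given a clique $p_0,\dots,p_n$, scale it by an odd integer so that all distances $d_{ij}$ are odd integers. The $n\times n$ matrix with entries $2\langle p_i-p_0,p_j-p_0\rangle=d_{0i}^2+d_{0j}^2-d_{ij}^2$ has rank at most $d$. Modulo $2$ it is the all-ones matrix plus the identity, so its rank is at least $n-1$.
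\end{proof}

\noindent Infinite cliques need not be an obstacle.

\begin{example}
\label{hamming}
The locally countable graph $\mathbb{H}_\gw$, joining points of $\gw^\gw$ which differ in exactly one entry, has the cube property.
\end{example}

\begin{proof}
Suppose not, and use the notation of the proof of Theorem~\ref{clique}. Take $s$ and $Z_1$ from Claim~\ref{satclaim}. Fix $t\in Z_1$, and let $n$ be the entry where $f(x+s)$ and $f(x+t)$ differ. By continuity, the set $Z=\{t'\in Z_1\colon f(x+t')(n)=f(x+t)(n)\}$ is saturated. But $f$ is constant on $x+Z$, which contradicts Claim~\ref{satclaim} applied to $Z$.
\end{proof}

\noindent A Borel homomorphism from $\Ez$, viewed as a graph, is the obvious way for a coloring to yield a Vitali set. It is not the only way.

\begin{example}
Join distinct $\Ez$-equivalent points $x,y$ if $x$ takes different values at the first and the last entry where it differs from $y$. This graph fails the cube property, but there is no Borel homomorphism from $\Ez$ to it.
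\end{example}

\begin{proof}
For any $x$ and blocks $s_0<s_1$, exactly one of $\{x,x+s_0+s_1\}$ and $\{x+s_0,x+s_1\}$ is an edge. So the cube property fails for the identity map.

Suppose that $h$ is a Borel homomorphism, and let $s_0=\{0\}$. Take $x$ in an invariant comeager set on which $h$ is continuous and the map $y\mapsto h(y)+h(y+s_0)\in H$ is locally constant. For $s_1=\{n\}$ with $n$ large, $h$ maps $x+\langle s_0,s_1\rangle$ onto $h(x)+\langle t_0,t_1\rangle$ for some blocks $t_0<t_1$. This set is not a clique, a contradiction.
\end{proof}

\section{Types}
\label{types}

From now on the base theory is ZFC. I first merge all hypergraphs to be colored into one. An \emph{index} is a real $e\in\cantor$ coding a closed set $X_e\subset\mathbb{R}^\gw$, closed symmetric relations $R^e_m$ on $X_e$ with $R^e_0$ the identity, a Borel hypergraph $\Gamma_e$ on $X_e$ with the cube property, and a label N or L such that:
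\begin{itemize}
\item[(N)] if the label is N, then $\Gamma_e$ is a graph and the relations $R^e_m$ witness that it is $\gs$-Noetherian;
\item[(L)] if the label is L, then each section of each $R^e_m$ has at most one point, and any two vertices of an edge are related by some $R^e_m$.
\end{itemize}
Being an index is a $\Pi^1_2$ property. Every tame hypergraph with the cube property is Borel isomorphic to some $\Gamma_e$. In the locally countable case, use the Feldman--Moore theorem and refine the topology to make the involutions continuous.

Let $X\subset\cantor\times\mathbb{R}^\gw$ be the union of the \emph{pieces} $\{e\}\times X_e$ over all indices $e$. Let $\Gamma$ and $R_m$ be the corresponding disjoint unions.

\begin{proposition}
\label{union}
For every continuous $f\colon\cantor\to X$ there is a cube whose image contains no edge of $\Gamma$.
\end{proposition}

\begin{proof}
Let $e(x)$ be the first coordinate of $f(x)$. If this is constant on a basic open set $[u]$, use the cube property of the corresponding $\Gamma_e$. Otherwise, it suffices to find a cube on which $e$ is injective.

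Build strings $u_0\subset u_1\subset\dots$ and blocks $s_n\subset[|u_n|,|u_{n+1}|)$ so that the $e$-images of the sets $[u_n]+\gs$, for $\gs\in F_n=\langle s_i\colon i<n\rangle$, are pairwise disjoint. Given $u_n$, the pairs $(y,y')\in[u_n]^2$ with $e(y+\gs)\neq e(y'+\gs)$ for all $\gs\in F_n$ form an open dense subset of $[u_n]^2$. Choose such a pair with $y\mathrel{\Ez}y'$. Let $s_n=y+y'$, and let $u_{n+1}$ be a long enough initial segment of $y$. The cube $\bigcup_nu_n+\langle s_n\colon n\in\gw\rangle$ works.
\end{proof}

Let $\cK$ be the family of finite intersections of sections $R_m(y)$, including $X$ as the empty intersection. Each member other than $X$ is a closed subset of one piece. There is no infinite strictly decreasing sequence in $\cK$. Consequently, for every $A\subset X$ the set $R_m(A)=\bigcap_{y\in A}R_m(y)$ equals $R_m(a)$ for some finite $a\subset A$, and so belongs to $\cK$. Since the graphs $\Gamma_e$ have no perfect cliques,
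\begin{equation}
\label{countable}
\text{if $K\in\cK$ and $K\times K\subset R_m$, then $K$ is countable.}
\end{equation}

\begin{definition}
\begin{enumerate}
\item A \emph{type} is a member of $\cK$ which is a singleton or uncountable.
\item A \emph{conflict} is either a pair of distinct types $K,L$ inside an N-piece with $K\times L\subset R_m$ for some $m$, or a set of singletons whose union is an edge in an L-piece.
\item A function $D$ from a set of types to $\mathcal{P}(\gw)$ is \emph{proper} if $\bigcap_{K\in c}D(K)=\emptyset$ for every conflict $c$ contained in its domain.
\item A family $\cA\subset\cK$ is \emph{closed} if it contains $X$, is closed under finite intersections and the operations $K\mapsto R_m(K)$, and contains $\{y\}$ whenever $y$ belongs to a countable member of $\cA$. For a type $K$, the smallest member of $\cA$ containing $K$ is denoted by $K|\cA$.
\end{enumerate}
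\end{definition}

\noindent The conflicts consisting of singletons correspond exactly to the edges of $\Gamma$. Every countable subset of $\cK$ generates a countable closed family.

\begin{proposition}
\label{restriction}
Let $\cA$ be closed. If $K$ is a type, then so is $K|\cA$. If a conflict $c$ has a member in $\cA$, then $\{K|\cA\colon K\in c\}$ is a conflict.
\end{proposition}

\begin{proof}
If $K|\cA$ is countable, then $K$ is a singleton belonging to $\cA$, so $K|\cA=K$.

If $c$ lies in an L-piece, closure under the operations $R_m$ gives $c\subset\cA$. Otherwise let $c=\{K,L\}$ with $L\in\cA$ and $K\subset R_m(L)$. Since $R_m(L)\in\cA$, also $K|\cA\subset R_m(L)$. If $K|\cA$ were equal to $L$, then $L$ would be a singleton by (\ref{countable}), and then $K=L$. So $\{K|\cA,L\}$ is a conflict.
\end{proof}

\noindent For types $K,L$, write $K\sqsubseteq L$ if $K\subset L$ and $\{K,L\}$ is not a conflict.

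\begin{proposition}
\label{order}
\begin{enumerate}
\item If $c$ is a conflict and $K'\sqsubseteq K$ for each $K\in c$, then $\{K'\colon K\in c\}$ is a conflict.
\item The relation $\sqsubseteq$ is reflexive and transitive.
\item If $\cA$ is closed, then $K\sqsubseteq K|\cA$, and $K\sqsubseteq L$ implies $K|\cA\sqsubseteq L|\cA$.
\end{enumerate}
\end{proposition}

\begin{proof}
Item (1) is trivial in an L-piece. Let $c=\{K,L\}$ with $K\times L\subset R_m$; I must show that $K'\neq L'$. If $K'=L'$, then $K'\times K\subset L\times K\subset R_m$. Since $\{K',K\}$ is not a conflict, $K'=K$. Likewise $L'=L$, so $K=L$, a contradiction.

For (2), let $K_0\sqsubseteq K_1\sqsubseteq K_2$. If $\{K_0,K_2\}$ were a conflict, then by (1) so would be $\{K_0,K_1\}$.

For (3), if $\{K,K|\cA\}$ were a conflict, Proposition~\ref{restriction} would produce a conflict with one element. If $\{K|\cA,L|\cA\}$ were a conflict, then by (1) so would be $\{K,L\}$.
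\end{proof}

Let $M$ be an inner model of ZFC. By Shoenfield absoluteness, it is correct about which of its reals are indices. Let $\cK^M$ consist of the finite intersections of sections $R_m(y)$ with $y\in M$. For such sets the statements $K\subset L$, $K\times L\subset R_m$, and ``$K$ is countable'' are absolute to $M$, and the countable ones are subsets of $M$. For finite $a\subset K$, the equality $R_m(K)=R_m(a)$ means $K\times R_m(a)\subset R_m$, so it is absolute too. Thus $\cK^M$ is a closed family, and I identify it with $\cK$ as computed in $M$. This identification respects all notions defined above.

\begin{proposition}
\label{mutual}
Let $M[h_0]$ and $M[h_1]$ be mutually generic extensions of $M$. For every type $K\in\cK^{M[h_0]}$, $K|\cK^{M[h_1]}=K|\cK^M$.
\end{proposition}

\begin{proof}
Suppose that $K\subset R_m(y)$ with $y\in M[h_1]$. It suffices to find $L\in\cK^M$ with $K\subset L\subset R_m(y)$. The index of the piece containing $K$ and $y$ belongs to both extensions, hence to $M$. Work inside that piece.

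Let $(r_0,r_1)\in h_0\times h_1$ force $\dot K\subset R_m(\dot y)$. Let $C_0$ be the complement of the union of the basic open sets which $r_0$ forces to miss $\dot K$. Define $C_1$ in the same way from $r_1$ and $\{\dot y\}$. These closed sets are coded in $M$, $K\subset C_0$, and $y\in C_1$.

If $C_0\times C_1\not\subset R_m$, then some basic open rectangle $O_0\times O_1$ meets $C_0\times C_1$ and misses the closed set $R_m$. Some extension of $(r_0,r_1)$ then forces $\dot K\cap O_0\neq\emptyset$ and $\dot y\in O_1$, which is impossible. So $C_0\subset R_m(C_1)\subset R_m(y)$. By absoluteness, $R_m(C_1)=R_m(a)$ for a finite set $a\subset C_1$ in $M$, and this is the required $L$.
\end{proof}

\section{The control poset}
\label{control}

The goal of this section is a generic coloring which cannot tell a Cohen real from its finite modifications. The poset of all finite colorings will not do, even for a Borel bipartite graph. Indeed, join $(x,0)$ to $(y,1)$ when $x,y$ are distinct and $\Ez$-equivalent; a color shared by $(x,0)$ and $(x,1)$ then singles out $x$ in its class. The remedy is to use only those finite colorings which can be doubled indefinitely.

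\begin{definition}
An \emph{$H$-poset} is a poset $Q$ with an action of $H$ by automorphisms which contains $2^{<\gw}$, with the bit flipping action, as a regular subposet. It is \emph{recurrent} if every $q\in Q$ is compatible with $\pi q$ for some $\pi\neq\emptyset$. A $Q$-name $\dot a$ is \emph{invariant} if $\dot a/\pi g=\dot a/g$ for all generic $g$ and all $\pi\in H$.

A \emph{return sequence} for a filter $g$ is a sequence of nonempty sets $\pi_i\in H$ such that each $q\in g$ belongs to $\pi_ig$ for all but finitely many $i$.
\end{definition}

\noindent Recall that every element of $H$ is its own inverse. The poset $2^{<\gw}$ is recurrent.

\begin{theorem}
\label{controlthm}
\textnormal{(CH)} There are a recurrent $H$-poset $Q$ and an invariant $Q$-name $\dot D$ such that
\begin{enumerate}
\item $Q$ is the union of a continuous increasing $\gw_1$-chain of countable regular subposets;
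\item $\dot D$ is forced to be a proper function on all types of the extension;
\item each value of $\dot D$ is forced to have infinite intersection with every infinite subset of $\gw$ in the ground model.
\end{enumerate}
\end{theorem}

\noindent The cube property enters through the next proposition.

\begin{proposition}
\label{cubeprop}
Let $Q$ be a countable recurrent $H$-poset, $r\in Q$, and $\dot K$ a name for a type. In some generic extension there are a filter $g\subset Q$ generic over $V$ and a return sequence $(\pi_i)$ for $g$ such that, writing $\Pi=\langle\pi_i\colon i\in\gw\rangle$,
\begin{enumerate}
\item $r\in\gs g$ for all $\gs\in\Pi$;
\item the set $\{\dot K/\gs g\colon\gs\in\Pi\}$ contains no conflict.
\end{enumerate}
\end{proposition}

\begin{proof}
By (\ref{countable}), two types which form a conflict have countable intersection. So there is a name $\dot y$ with the following property for every generic $g$: $\dot y/g\in\dot K/g$, and if $\dot K/g$ is uncountable, then $\dot y/g$ lies in none of the types $\dot K/\pi g$ which form a conflict with $\dot K/g$. It follows that if several of the types $\dot K/\gs g$ form a conflict, then the corresponding points $\dot y/\gs g$ are distinct and form an edge of $\Gamma$.

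Pass to an extension in which the open dense subsets of $Q$ from $V$ can be listed as $O_n$ for $n\in\gw$. Build conditions $q_n$ and a block sequence $(\rho_n)$ such that
\begin{itemize}
\item $q_0=r$, $q_{n+1}\leq q_n$, and $\rho_nq_{n+1}\leq q_n$;
\item $\gs q_{n+1}\in O_n$ for all $\gs\in\langle\rho_0,\dots,\rho_n\rangle$.
\end{itemize}
Given $q_n$, first strengthen it to a condition $q$ below a string $u\in2^{<\gw}$ whose length exceeds all entries of the earlier blocks. Take $\rho_n\neq\emptyset$ with $q$ and $\rho_nq$ compatible. Then $u$ and $\rho_nu$ are compatible, so $\min\rho_n\geq|u|$. Strengthen a common lower bound of $q$ and $\rho_nq$ finitely many times to obtain $q_{n+1}$.

For $s\in H$ let $\rho_s=\sum_{i\in s}\rho_i$. For $x\in\cantor$, the conditions $\rho_{\{i<n\colon x(i)=1\}}q_n$ decrease with $n$. They generate a filter $g_x$ which is generic over $V$ and contains $r$, and $g_{x+s}=\rho_sg_x$. The map $x\mapsto\dot y/g_x$ is continuous, and by absoluteness its values lie in $X$. By Proposition~\ref{union}, there is a cube $x+\langle s_i\colon i\in\gw\rangle$ whose image contains no edge.

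Let $g=g_x$ and $\pi_i=\rho_{s_i}$. Each $q\in g$ belongs to $g_{x'}$ for all $x'$ close enough to $x$, so $(\pi_i)$ is a return sequence. The filters $\gs g$ for $\gs\in\Pi$ are the filters $g_{x'}$ for $x'$ in the cube. This gives (1), and the first paragraph gives (2).
\end{proof}

\begin{proposition}
\label{step}
Let $Q$ be a countable recurrent $H$-poset, and let $\dot T$ be an invariant name for a nonempty countable set of types. There are
\begin{enumerate}
\item a countable recurrent $H$-poset $Q'$ which contains $Q$, with its action, as a regular subposet;
\item an invariant $Q'$-name for a proper function $E$ on $\dot T$, each of whose values has infinite intersection with every infinite subset of $\gw$ in the $Q$-extension.
\end{enumerate}
\end{proposition}

\begin{proof}
Let names $\dot K_n$ for $n\in\gw$ enumerate $\dot T$. Let $J=\gw\times H$, with $H$ acting on the second coordinate, and choose names with $\dot K_{(n,\gs)}/g=\dot K_n/\gs g$. Since $\dot T$ is invariant, the names $\dot K_j$ for $j\in J$ also enumerate $\dot T$. They satisfy
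\begin{equation}
\label{equiv}
\dot K_{\pi j}/g=\dot K_j/\pi g.
\end{equation}
Let $H$ act on $J\times\gw$ through $J$; the second coordinate is a color. Let $g\subset Q$ be generic.
\begin{itemize}
\item A set $A\subset J\times\gw$ is \emph{$g$-proper} if for no color $k$ does $\{\dot K_j/g\colon(j,k)\in A\}$ contain a conflict.
\item A finite set $a\subset J\times\gw$ is \emph{$g$-viable} if there is a return sequence $(\pi_i)$ for $g$ such that $\bigcup\{\gs a\colon\gs\in\langle\pi_i\colon i\in\gw\rangle\}$ is $g$-proper.
\end{itemize}
Viability is a $\Sigma^1_1$ statement about $g$ and the collection of finite subsets of $J$ which name conflicts. So it is absolute between $V[g]$ and larger models.

Let $Q'$ consist of the pairs $(q,a)$ such that $q\in Q$ forces $a$ to be viable. Put $(q',a')\leq(q,a)$ if $q'\leq q$ and $a'\supset a$.

\emph{Regularity.} Let $g$ be generic and $q\in g$. By recurrence, the conditions lying below both $q$ and some $\pi q$ with $\pi\neq\emptyset$ are dense below $q$. So $q\in\pi g$ for some $\pi\neq\emptyset$. As $g$ is a countable filter, it has a return sequence, and $\emptyset$ is $g$-viable. Identify $q$ with $(q,\emptyset)$. If $(q,a)\in Q'$ and $q'\leq q$, then $(q',a)\in Q'$. Hence $Q$ is a regular subposet of $Q'$.

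\emph{The action.} The filters $g$ and $\pi g$ have the same return sequences. By (\ref{equiv}), $a$ is $\pi g$-viable if and only if $\pi a$ is $g$-viable. So $\pi(q,a)=(\pi q,\pi a)$ defines an action on $Q'$ extending the one on $Q$.

\emph{Recurrence.} Let $(q,a)\in Q'$. Take a generic $g\ni q$ and a sequence $(\pi_i)$ witnessing that $a$ is viable. Choose $i$ with $\pi_iq\in g$. The same sequence witnesses that $a\cup\pi_ia$ is viable. Some $q'\in g$ below $q$ and $\pi_iq$ forces the viability of this set. Then $(q',a\cup\pi_ia)$ lies below both $(q,a)$ and $\pi_i(q,a)$.

For generic $g'\subset Q'$, write $g=g'\cap Q$ and $A(g')=\bigcup\{a\colon(q,a)\in g'\}$. The set $A(g')$ is $g$-proper, because conflicts are finite and viable sets are proper.

\begin{claim}
\label{density}
If $(q,a)\in Q'$, $j\in J$, and the color $k$ does not occur in $a$, then $(q',a\cup\{(j,k)\})\in Q'$ for some $q'\leq q$.
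\end{claim}

\begin{proof}
Apply Proposition~\ref{cubeprop} to the poset $Q'$, the condition $(q,a)$, and the name $\dot K_j$, obtaining $g'$, $(\pi_i)$, and $\Pi$. The sequence $(\pi_i)$ is also a return sequence for $g$. For each $\gs\in\Pi$, the condition $\gs(q,a)$ is in $g'$, so $\gs a\subset A(g')$. By (\ref{equiv}), the set $\{\dot K_{\gs j}/g\colon\gs\in\Pi\}$ contains no conflict. Since $k$ does not occur in $a$, the set $a\cup\{(j,k)\}$ is $g$-viable. By absoluteness this holds in $V[g]$, so some $q'\in g$ below $q$ forces it.
\end{proof}

\noindent Define $E(K)=\{k\colon\exists j\ ((j,k)\in A(g')$ and $\dot K_j/g=K)\}$. This function is proper. It is invariant by (\ref{equiv}), since $A(\pi g')=\pi A(g')$.

Finally, let $\dot b$ be a $Q$-name for an infinite subset of $\gw$, and let $j\in J$, $n\in\gw$, and $(q,a)\in Q'$. Strengthen $q$ to force $k\in\dot b$ for some $k>n$ not occurring in $a$, and apply Claim~\ref{density}. The resulting condition forces $k\in\dot b\cap E(\dot K_j)$. So this intersection is forced to be infinite.
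\end{proof}

\begin{proof}[Proof of Theorem~\ref{controlthm}]
By recursion on $\ga<\gw_1$, build a continuous chain of countable recurrent $H$-posets $Q_\ga$, each regular in the later ones and with coherent actions. Along with them, build invariant $Q_\ga$-names for a continuous increasing chain of countable closed families $\cA_\ga$ and for the restriction of $D$ to the types in $\cA_\ga$. Start with $Q_0=2^{<\gw}$, $\cA_0=\{X,\emptyset\}$, and $D(X)=\gw$. Take unions at limit stages.

At stage $\ga$, a bookkeeping function supplies a $Q_\ga$-name $\dot L$ for a member of $\cK$. Let $\cA_{\ga+1}$ be the closed family generated by $\cA_\ga$ and the sets $\dot L/\pi g$ for $\pi\in H$. It has an invariant $Q_\ga$-name. Apply Proposition~\ref{step} to its set of types, obtaining $Q_{\ga+1}$ and $E_\ga$. For each type $K\in\cA_{\ga+1}\setminus\cA_\ga$, put
\[
D(K)=D(K|\cA_\ga)\cap E_\ga(K).
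\]

Let $Q=\bigcup_\ga Q_\ga$. It is recurrent and satisfies (1), and $\dot D$ is invariant. It is also c.c.c.: a maximal antichain meets some $Q_\ga$ in a maximal antichain of $Q_\ga$, and is then contained in $Q_\ga$. So every member of $\cK$ in the extension has a $Q_\ga$-name for some $\ga$. By CH, the bookkeeping can ensure that each one enters some $\cA_\ga$.

To see that $D$ is proper, let $c$ be a conflict, and let $\ga+1$ be least with $c\subset\cA_{\ga+1}$. If $c$ is disjoint from $\cA_\ga$, use the properness of $E_\ga$. Otherwise, $\{K|\cA_\ga\colon K\in c\}$ is a conflict by Proposition~\ref{restriction}. Since $D(K)\subset D(K|\cA_\ga)$ for $K\in c$, induction applies.

Item (3) also follows by induction. If $b\in V$ is infinite, then $b\cap D(K|\cA_\ga)$ is an infinite set in the $Q_\ga$-extension, so it has infinite intersection with $E_\ga(K)$.
\end{proof}

\section{A balanced coloring poset}
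\label{balanced}

Assume that $V$ satisfies CH; this can be forced without adding reals. Write $\Co_\kappa$ for the poset adding $\kappa$ Cohen reals. Let $G\subset\Co_{\gw_2}$ be generic, and work in $V[G]$. Let $W$ be the class of sets hereditarily definable from an $\gw_1$-sequence of ordinals. It is a model of ZF closed under countable sequences, so it satisfies DC.

Call an inner model $M$ of ZFC+CH a \emph{ground} if $V[G]$ is a $\Co_{\gw_2}$-extension of $M$. The model $V$ is a ground.

\begin{fact}
\label{grounds}
Let $M$ be a ground.
\begin{enumerate}
\item Every $\gw_1$-sequence of ordinals lies in a ground $M[h]$ with $h\subset\Co_{\gw_1}$ generic over $M$.
\item A statement with parameters in $M$ holds in $V[G]$ if and only if $\Co_{\gw_2}$ forces it over $M$.
\item For $r_0,r_1\in\Co_{\gw_1}$ there are filters $h_0\ni r_0$ and $h_1\ni r_1$, mutually generic over $M$, such that both models $M[h_i]$ are grounds.
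\item If $Q\in M$ satisfies Theorem~\ref{controlthm}(1) in $M$ and $q\in Q$, there is a filter $g\ni q$ generic over $M$ such that $M[g]$ is a ground.
\end{enumerate}
\end{fact}

\noindent The first three items follow from the chain condition, product structure, and homogeneity of Cohen forcing. For (4), use Koppelberg's theorem \cite{koppelberg}, \cite[Chapter 30]{jech}: a poset which has density $\aleph_1$ below every condition, and is the union of a continuous increasing $\gw_1$-chain of countable regular subposets, is forcing equivalent to $\Co_{\gw_1}$. It applies to $(Q\restriction q)\times\Co_{\gw_1}$, so $(Q\restriction q)\times\Co_{\gw_2}$ is equivalent to $\Co_{\gw_2}$.

\begin{definition}
The \emph{coloring poset} $P$ consists of triples $p=(\cA_p,\cB_p,S_p)$ such that
\begin{enumerate}
\item $\cA_p$ is a closed family of size at most $\aleph_1$;
\item $\cB_p$ is a Boolean algebra of subsets of $\gw$, of size at most $\aleph_1$, containing the finite sets;
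\item $S_p$ is a proper function from the types in $\cA_p$ to the infinite sets in $\cB_p$;
\item $K\sqsubseteq L$ implies $S_p(K)\subset S_p(L)$.
\end{enumerate}
For an arbitrary type $K$, write $S_p(K)$ for $S_p(K|\cA_p)$. Put $q\leq p$ if each coordinate of $q$ extends that of $p$, and for every type $K$, every infinite $b\in\cB_p$ with $b\subset S_p(K)$ has infinite intersection with $S_q(K)$.
\end{definition}

\noindent The poset $P$ is definable without parameters and belongs to $W$. It is nonempty, as the family $\{X,\emptyset\}$ shows. The results of Section~\ref{types} have the following consequences.
\begin{itemize}
\item By Proposition~\ref{order}(3), item (4) holds for all types, and $q\leq p$ implies $S_q(K)\subset S_p(K)$.
\item By Proposition~\ref{restriction}, $\bigcap_{K\in c}S_p(K)=\emptyset$ for every conflict $c$ with a member in $\cA_p$.
\item In the definition of $q\leq p$ it suffices to consider types in $\cA_q$, since replacing $K$ with $K|\cA_q$ changes neither $S_p(K)$ nor $S_q(K)$.
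\end{itemize}

\begin{proposition}
\label{closure}
The ordering of $P$ is transitive and $\gs$-closed.
\end{proposition}

\begin{proof}
Let $r\leq q\leq p$, and let $b\in\cB_p$ be an infinite subset of $S_p(K)$. Then $b\cap S_q(K)$ is an infinite member of $\cB_q$, so it has infinite intersection with $S_r(K)$. The coordinatewise union of a descending sequence is a condition, and it is a lower bound by the last remark above.
\end{proof}

\noindent I write $p\in M$ if $p$ is coded in $M$ under the identification of Section~\ref{types}. A condition $p\in M$ is \emph{full over $M$} if $\cA_p=\cK^M$ and $\cB_p=\mathcal{P}(\gw)\cap M$.

\begin{proposition}
\label{amalgam}
Let $M$ be a ground and let $p_0,p_1\in M$ be conditions. Write $S_i=S_{p_i}$ and $\Lambda(K)=S_0(K)\cap S_1(K)$. Suppose that for both $i\in2$ and every type $K$,
\begin{enumerate}
\item[(a)] if $K\in\cA_{p_i}$, then $\Lambda(K)=S_i(K)$;
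\item[(b)] every infinite $b\in\cB_{p_i}$ with $b\subset S_i(K)$ has infinite intersection with $\Lambda(K)$.
\end{enumerate}
Let $Q$ be given by Theorem~\ref{controlthm} in $M$. There is an invariant $Q$-name $\dot p\in M$ such that whenever $g\subset Q$ is generic over $M$ and $M[g]$ is a ground, $\dot p/g$ is a condition full over $M[g]$ and below both $p_0$ and $p_1$.
\end{proposition}

\begin{proof}
Work with the types in $\cK^{M[g]}$, and let $D=\dot D/g$. Put
\[
S^*(K)=\begin{cases}\Lambda(K)&\text{if }K\in\cA_{p_0}\cup\cA_{p_1},\\ \Lambda(K)\cap D(K)&\text{otherwise,}\end{cases}
\qquad S(K)=\bigcup_{K'\sqsubseteq K}S^*(K').
\]
The function $S$ is defined in $M[g]$ from $p_0,p_1$ and $D$, so it has an invariant name.

The function $S^*$ is proper. For a conflict with a member in $\cA_{p_i}$, use $S^*(K)\subset S_i(K)$; for any other conflict, use $D$. By Proposition~\ref{order}(1) and (2), $S$ is proper and monotone with respect to $\sqsubseteq$. Since $\Lambda$ is monotone, $S^*(K)\subset S(K)\subset\Lambda(K)$. So by (a), $S$ agrees with $S_i$ on $\cA_{p_i}$.

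If $b$ is as in (b), then $b\cap\Lambda(K)$ is an infinite set in $M$. It therefore has infinite intersection with $D(K)$, and hence with $S(K)$. Taking $b=S_i(K)$ shows in particular that $S(K)$ is infinite. As $M[g]$ satisfies CH, the triple $(\cK^{M[g]},\mathcal{P}(\gw)\cap M[g],S)$ is the required condition.
\end{proof}

\noindent By Fact~\ref{grounds}(1) and (4), any two conditions satisfying (a) and (b) are compatible. The hypotheses hold trivially when $p_0=p_1$. So for every $y\in X$, the conditions $p$ with $\{y\}\in\cA_p$ are dense.

The next proposition is the balance property of $P$. The forcing relation for $P$ is evaluated in $W$.

\begin{proposition}
\label{balance}
Let $p$ be full over a ground $M$. Let $\tau\in W$ be a $P$-name definable in $V[G]$ from a parameter in $M$, and let $x\in\cantor\cap M$. Then $p$ decides $\check x\in\tau$.
\end{proposition}

\begin{proof}
Suppose that $p_0,p_1\leq p$ decide the statement in opposite ways. By Fact~\ref{grounds}(1) and (2), there are $r_i\in\Co_{\gw_1}$ and names $\dot p_i\in M$ with the following property. Whenever $h\ni r_i$ is generic over $M$ and $M[h]$ is a ground, $\dot p_i/h$ is a condition below $p$ which decides the statement as $p_i$ does. By Fact~\ref{grounds}(3), I may therefore assume that $p_i\in M[h_i]$ for mutually generic filters $h_0,h_1$. I will verify (a) and (b) for $i=0$; the other case is symmetric. Then $p_0$ and $p_1$ are compatible, a contradiction.

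For (a), let $K\in\cA_{p_0}$ be a type. Since $\cK^M\subset\cA_{p_1}\subset\cK^{M[h_1]}$, Proposition~\ref{mutual} gives $K|\cA_{p_1}=K|\cK^M$. So $S_{p_1}(K)=S_p(K)\supset S_{p_0}(K)$.

For (b), let $K$ be any type and let $b\in\cB_{p_0}$ be an infinite subset of $S_{p_0}(K)$. Write $d=S_p(K)\in M$ and $s=S_{p_1}(K)\in M[h_1]$. The set $b\in M[h_0]$ is an infinite subset of $d$. Since $p_1\leq p$, the set $s$ has infinite intersection with every infinite subset of $d$ in $M$. Take $t_0\in h_0$ and $t_1\in h_1$ forcing these two facts about names $\dot b$ and $\dot s$, and suppose that $(t_0,t_1)$ forces $\dot b\cap\dot s\subset n$. The set of all $k\geq n$ which some extension of $t_0$ forces into $\dot b$ is an infinite subset of $d$ in $M$. So some extension of $t_1$ forces one such $k$ into $\dot s$, a contradiction. Hence $b\cap s=b\cap\Lambda(K)$ is infinite.
\end{proof}

\section{Wrapping up}
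\label{wrapup}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $F\subset P$ be generic over $V[G]$, and let $N=W[F]$. By Proposition~\ref{closure} and DC in $W$, the model $N$ satisfies DC and has the same reals as $V[G]$ and $V[G][F]$. In particular it has the same indices. It also has the same $\gw_1$ as $W$, and it contains the ladder systems of $W$.

For $y\in X$, let $c(y)=\min S_p(\{y\})$, where $p\in F$ is any condition with $\{y\}\in\cA_p$. By density this defines a function on $X$. By properness it is a coloring of $\Gamma$. So every $\Gamma_e$, and hence every tame hypergraph with the cube property, is countably chromatic in $N$.

Suppose towards a contradiction that some $p\in P$ forces over $W$ that a name $\tau\in W$ is an $\Ez$-transversal. Take a ground $M$ containing $p$ and a parameter from which $\tau$ is definable. Apply Proposition~\ref{amalgam} with $p_0=p_1=p$ to obtain $Q$ and $\dot p$. Let $\dot x$ be the $Q$-name for the Cohen real added by $2^{<\gw}\subset Q$, so that $\dot x/\pi g=\dot x/g+\pi$. Call a filter $g\subset Q$ \emph{good} if it is generic over $M$ and $M[g]$ is a ground. By Fact~\ref{grounds}(4), every condition of $Q$ belongs to a good filter.

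Let $g$ be good. The condition $\dot p/g\leq p$ is full over $M[g]$. By Proposition~\ref{balance}, it decides each of the statements $\dot x/g+s\in\tau$ for $s\in H$. It also forces $\tau$ to meet the class of $\dot x/g$, so it forces one of these statements. By Fact~\ref{grounds}(2) and the forcing theorem, there are $s\in H$ and $q\in g$ such that for every good filter $g'\ni q$,
\begin{equation}
\label{final}
\dot p/g'\Vdash_P\dot x/g'+s\in\tau.
\end{equation}

Since $Q$ is recurrent, there is $\pi\neq\emptyset$ such that $q$ and $\pi q$ are compatible. Let $g'$ be a good filter containing both. Then $\pi g'$ is good and contains $q$, and $\dot p/\pi g'=\dot p/g'$ by invariance. Apply (\ref{final}) to $g'$ and to $\pi g'$. The single condition $\dot p/g'\leq p$ forces both $\dot x/g'+s$ and $\dot x/g'+\pi+s$ into $\tau$. These points are distinct and $\Ez$-equivalent, a contradiction.
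\end{proof}

Theorem~\ref{clique} is a projective statement about Borel codes, so it passes from $V[G]$ to $N$. Thus $N$ witnesses Corollary~\ref{cliquecor}. By Examples~\ref{classes} and~\ref{odd}, it also witnesses Corollary~\ref{oddcor}.

\end{document}
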